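\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The $\lambda_g$ Formula and Hodge Integrals in K-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the formula of $\lambda_g$-integrals to K-theory. For all $g$ and $n$ we evaluate the holomorphic Euler characteristic of $\lambda_{-1}(\bE)\otimes L_1^{d_1}\otimes\cdots\otimes L_n^{d_n}$ on $\Mbar_{g,n}$, together with the traces of permutations of the markings. The answer is a finite sum over trees in which no intersection number remains, and the classical formula is the leading term of its non-oscillating part. In large genus it has a closed asymptotic form given by a product of Bessel functions. We also treat arbitrary K-theoretic Hodge integrals.
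\end{abstract}

\maketitle

\section{Introduction}

Starting from the Virasoro constraints for constant maps to a curve, Getzler and Pandharipande \cite{GP} predicted the identity
\begin{equation}\label{eqn:lamg}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g
=\binom{2g-3+n}{k_1,\dots,k_n}b_g,
\qquad
\sum_{g\geq0}b_gt^{2g}=\frac{t/2}{\sin(t/2)},
\end{equation}
for $\sum k_i=2g-3+n$. It was proved by Faber and Pandharipande \cite{FP1,FP2}, and Liu, Liu and Zhou \cite{LLZ} obtained it as a limit of the Mari\~no-Vafa formula. It has since been extended within cohomology, for instance to double ramification cycles \cite{BSSZ} and, for one $\psi$-class, to their twisted versions \cite{CSS}.

The class $(-1)^g\lambda_g$ is the Euler class of the obstruction bundle $\bE^\vee$ of constant maps to the line, where $\bE$ is the Hodge bundle. The corresponding virtual structure sheaf \cite{Lee2} is $\lambda_{-1}(\bE)=\sum_j(-1)^j\Lambda^j\bE$. The K-theoretic $\lambda_g$-integrals are therefore the integers
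$$
\chi_g(d)=\chi\bigl(\Mbar_{g,n},\lambda_{-1}(\bE)\otimes L^d\bigr),
\qquad L^d=L_1^{d_1}\otimes\cdots\otimes L_n^{d_n},\quad d\in\bZ^n,
$$
where the $L_i$ are the cotangent line bundles. They were computed by Lee \cite{Lee1} in genus $0$ and by Lee and Qu \cite{LQ} in genus $1$. In higher genus, Givental \cite{Giv} expresses quantum K-invariants through twisted integrals over spaces of cyclic covers, and Chou, Herr and Lee \cite{CHL} reduce them to genus $0$ invariants of symmetric powers. We know of no earlier evaluation of $\chi_g(d)$ valid in all genera.

Our main result, Theorem \ref{thm:main}, is such an evaluation. For $n\geq1$ it says
\begin{equation}\label{eqn:trees}
\chi_g(d)=\sum_\Gamma\frac{W(\Gamma)}{|\Aut\Gamma|},
\end{equation}
a finite sum over decorated trees. The weight $W(\Gamma)$ is built from Taylor coefficients of elementary functions at roots of unity, the numbers $b_h$, and coefficients of powers of the series
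$$
B(u)=\sum_{j\geq0}\frac{u^j}{(j!)^2}.
$$
The theorem also covers $n=0$ and the action of the symmetric group. As a function of $d$, $\chi_g(d)$ is a quasi-polynomial, and (\ref{eqn:lamg}) is the top degree term of its non-oscillating part. We use (\ref{eqn:lamg}) in the proof. The point of the theorem is that this one term determines all the others explicitly.

Our second result removes the sum over trees in large genus. Let $J_0,J_1$ be the Bessel functions, let $\beta=3.8317\ldots$ be the first positive zero of $J_1$, and put $A=1-J_0(\beta)=1.4027\ldots$. For fixed $n\geq 0$ and $d$, as $N=2g-2+n\to\infty$,
\begin{equation}\label{eqn:asym}
\chi_g(d)=(-1)^{g+n-1}\,
\frac{b_g\,(N-1)!\,\beta}{A^{N-1/2}\sqrt{8\pi(A-1)N}}
\left(\prod_{i=1}^nJ_0\bigl(\beta\sqrt{d_i}\bigr)+O(N^{-1/2})\right).
\end{equation}

Lastly, we consider the other integrals of \cite{LLZ}. Every K-theoretic Hodge integral containing the top Chern class of $\bE$ follows from Theorem \ref{thm:main}. This includes the lift of $\int\lambda_g\lambda_{g-1}\lambda_{g-2}$. The remaining ones, such as the lifts of the $\lambda_{g-1}$-integrals and of the Mari\~no-Vafa integrals, follow from Theorem \ref{thm:all}. That theorem is less explicit, since it involves the Witten-Kontsevich numbers \cite{Kon}, and we do not obtain a character formula of Mari\~no-Vafa type in K-theory.

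The idea of arranging Kawasaki's Riemann-Roch formula according to the quotient of a curve by an automorphism is due to Givental and Tonita \cite{GT} in genus $0$ and to Givental \cite{Giv} in general. We follow it, but prove directly what we need. Theorem \ref{thm:all} can be regarded as an explicit form of Givental's formula for a point. Its contribution from the identity automorphism was studied by Eberhardt \cite{Ebe}. What makes (\ref{eqn:trees}) possible is that the Hodge classes of cyclic covers in $\lambda_{-1}(\bE)$ cancel against those in the cotangent bundle of $\Mbar_{g,n}$.

Section \ref{sec:prelim} collects facts on Riemann-Roch and $\kappa$-classes. Section \ref{sec:formula} states the formula, and Section \ref{sec:proof} proves it. Section \ref{sec:large} proves (\ref{eqn:asym}), and Section \ref{sec:other} deals with general Hodge integrals. Appendix \ref{app:bessel} contains the estimates for $B$.

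\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$, with cohomology with complex coefficients. We pass to finite \'etale covers without comment when computing characteristic classes.

\subsection{Riemann-Roch}
Let $V$ be a vector bundle with a fiberwise automorphism $\gamma$ of finite order, and let $V^\gamma$ be its invariant part. Each Chern root $x$ of $V$ comes with an eigenvalue $\zeta$. Put
$$
\ch_\gamma(V)=\sum\zeta e^x,\qquad
\Theta(V)=\prod_{\zeta=1}\frac{x}{e^x-1}\prod_{\zeta\neq1}\frac1{1-\zeta e^x}.
$$
The class $\Theta$ extends multiplicatively to virtual bundles, and
\begin{equation}\label{eqn:koszul}
\ch_\gamma(\lambda_{-1}V)=c_{\rm top}\bigl((V^\gamma)^\vee\bigr)\,\Theta(-V).
\end{equation}
Let $X$ be a smooth proper Deligne-Mumford stack with projective coarse space. Its inertia stack $IX$ parametrizes points of $X$ with an automorphism $\gamma$. The theorem of Kawasaki and To\"en \cite{Kaw,Toe} states
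\begin{equation}\label{eqn:RR}
\chi(X,V)=\int_{IX}\ch_\gamma(V)\,\Theta(\Omega_X).
\end{equation}
Automorphisms of curves will act on all bundles by pullback.

\begin{lemma}\label{lm:ind}
Suppose that $\gamma$ cyclically permutes the summands of $V'=V^{\oplus p}$, and give $V$ the automorphism $\gamma^p$. Then $\Theta(V')$ is obtained from $\Theta(V)$ by multiplying the part of degree $j$ by $p^{\,j-\rk V^{\gamma^p}}$. In particular, if $V$ is a line bundle and the tensor product of the $p$ summands has $\ch_\gamma=\zeta e^w$, then
$$
\Theta(V')=\frac1{1-\zeta e^w}\quad(\zeta\neq1),\qquad
\Theta(V')=\frac{w}{p(e^w-1)}\quad(\zeta=1).
$$
\end{lemma}

\begin{proof}
Each eigenvalue $\zeta$ of $V$ is replaced by its $p$-th roots $\xi$, and $\prod_\xi(1-\xi e^x)=1-\zeta e^{px}$.
\end{proof}

\subsection{A consequence of (\ref{eqn:lamg})}
Let $\kappa_j=\pi_*(c_1(\omega_{\log})^{j+1})$, where $\pi$ is the universal curve. For $f(x)=\exp\sum_{j\geq1}c_jx^j$ write $\kappa[f]=\exp\sum_{j\geq1}c_j\kappa_j$ and $T(x)=x-x/f(x)$. For $\alpha=1$ or $\lambda_h$, the standard conversion of $\kappa$-classes into $\psi$-classes \cite{KMZ} reads
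\begin{equation}\label{eqn:kappa}
\int_{\Mbar_{h,s}}\alpha\,\kappa[f]\prod_{i=1}^s\psi_i^{j_i}
=\sum_{l\geq0}\frac1{l!}\int_{\Mbar_{h,s+l}}\alpha\prod_{i=1}^s\psi_i^{j_i}\prod_{i=s+1}^{s+l}T(\psi_i).
\end{equation}
The sum is finite because $T(x)=O(x^2)$.

\begin{lemma}\label{lm:res}
If $\nu=2h-2+s>0$, then
$$
\int_{\Mbar_{h,s}}\lambda_h\,\kappa\Bigl[\frac{x}{e^x-1}\Bigr]\prod_{i=1}^s\psi_i^{j_i}
=b_h\frac{(\nu-1)!}{\prod j_i!}\Res_{u=0}\frac{u^{\sum j_i}\,du}{(B(u)-1)^\nu}.
$$
\end{lemma}

\begin{proof}
By (\ref{eqn:lamg}), a $\lambda_h$-integral over $\Mbar_{h,s+l}$ is computed by replacing each $\psi_i^j$ by $u^j/j!$, taking the coefficient of $u^{\nu+l-1}$, and multiplying by $b_h(\nu+l-1)!$. The substitution turns $T(x)=x+1-e^x$ into $\hat T=u+1-B(u)$. Now use (\ref{eqn:kappa}) and
$$
\sum_{l\geq0}\frac{(\nu+l-1)!}{l!}\frac{\hat T^l}{u^{\nu+l}}=\frac{(\nu-1)!}{(u-\hat T)^\nu}.
$$
\end{proof}

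\section{K-Theory and $\lambda_g$-Integrals}\label{sec:formula}

\subsection{The geometric side}
If $\sigma\in S_n$ fixes $d\in\bZ^n$, it acts on the virtual vector space $\sum(-1)^{i+j}H^i(\Mbar_{g,n},\Lambda^j\bE\otimes L^d)$. Let $\chi_g(d;\sigma)$ be its trace, so that $\chi_g(d;1)=\chi_g(d)$. With variables $\eps$ and $t_{k,a}$ ($k\geq1$, $a\in\bZ$), put
$$
F=\sum_{2g-2+n>0}\frac{\eps^{2g-2+n}}{n!}\sum_{\sigma\in S_n}\ \sum_{d=\sigma d}\chi_g(d;\sigma)\prod_{c}t_{|c|,d_c}.
$$
Here $c$ runs over the cycles of $\sigma$, and $d_c$ is the value of $d$ on $c$. Write $t_k(q)=\sum_at_{k,a}q^a$. Let $\Psi^p$ be the substitution $\eps\mapsto\eps^p$, $t_{k,a}\mapsto t_{pk,a}$.

\subsection{The combinatorial side}
Consider a finite connected graph $\Gamma$ with unnumbered legs of three kinds: \emph{marked}, \emph{branch} and \emph{folded}. A \emph{flag} is a leg or a half-edge. Each vertex $v$ carries integers $h_v\geq0$ and $M_v\geq1$, and each flag $f$ at $v$ carries a residue $m_f\in\bZ/M_v$. Let $s_v$ be the number of flags at $v$. Put
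$$
k_f=\gcd(m_f,M_v),\quad r_f=\frac{M_v}{k_f},\quad a_f=\frac{m_f}{k_f},\quad
\zeta_f=e^{2\pi i\bar a_f/r_f},
$$
where $a_f\bar a_f\equiv1\pmod{r_f}$, and
$$
\nu_v=2h_v-2+s_v,\qquad N_v=M_v\nu_v-\sum_{\text{branch legs $f$ at $v$}}k_f.
$$
We call $\Gamma$ a \emph{cyclic graph} if
\begin{itemize}
\item at each vertex, $\sum m_f=0$ and $N_v>0$;
\item the two halves of each edge have the same $k_f$;
\item branch legs have $m_f\neq0$, and folded legs have $k_f$ even.
\end{itemize}
Its degree is $N(\Gamma)=\sum N_v$. Automorphisms preserve all decorations and may permute legs.

There are finitely many cyclic graphs of each degree. Indeed $N_v/M_v$ is minus the Euler characteristic of a hyperbolic orbifold surface, so it is at least $1/42$. It is also at least $\nu_v-s_v/2\geq\nu_v/2-1$. Hence
\begin{equation}\label{eqn:finite}
M_v\nu_v\leq126\,N_v.
\end{equation}

Give each flag a variable $x_f$, and put $w_f=x_f/r_f^2$ and $q_f=\zeta_fe^{w_f}$. For a root of unity $\zeta$ define a power series in $w$ by
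$$
P(\zeta e^w)=\frac1{1-\zeta e^w}+\frac{\delta_{\zeta,1}}{w}.
$$
Form the product
\begin{equation}\label{eqn:phi}
\prod_{\rm marked}t_{k_f}(q_f)\prod_{\rm branch}(1-q_f)\prod_{\rm folded}2P(q_f)\prod_{{\rm edges}\ \{f,f'\}}k_f^2\,P(q_fq_{f'}).
\end{equation}
The \emph{weight} $W(\Gamma)$ is obtained by expanding (\ref{eqn:phi}) and making, at each vertex, the linear substitution
\begin{equation}\label{eqn:vertex}
\prod_{f\text{ at }v}x_f^{j_f}\longmapsto
(-1)^{h_v}b_{h_v}M_v^{2h_v-2}\,\frac{(\nu_v-1)!}{\prod j_f!}
\Res_{u=0}\frac{u^{\sum j_f}\,du}{(B(u)-1)^{\nu_v}}.
\end{equation}
Only the monomials with $\sum j_f<\nu_v$ contribute.

\subsection{The formula}

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{eqn:main}
\sum_{p\geq1}\frac{\Psi^pF}{p^2}=\sum_{\text{\rm cyclic trees }\Gamma}\eps^{N(\Gamma)}\frac{W(\Gamma)}{|\Aut\Gamma|}.
\end{equation}
\end{theorem}

One recovers $F$ by applying $\sum_p\mu(p)p^{-2}\Psi^p$, where $\mu$ is the M\"obius function. The terms with $p>1$ do not involve any $t_{1,a}$. So for $n\geq1$ we get (\ref{eqn:trees}). There $\Gamma$ runs over cyclic trees of degree $2g-2+n$ with $n$ numbered marked legs, all with $k_f=1$, and the $i$-th marked leg carries $q_f^{d_i}$ in place of $t_1(q_f)$.

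This displays $\chi_g(d)$ as a sum of polynomials in $d$ multiplied by factors $\prod\zeta_i^{d_i}$. In the part where all $\zeta_i=1$, the marked legs lie on vertices with $M_v=1$, and each of these contributes degree at most $N_v-1$ in $d$. The degree $N-1=2g-3+n$ is thus reached only by the one-vertex tree $\Gamma_0$ with $M=1$, whose weight is
\begin{equation}\label{eqn:gammazero}
W(\Gamma_0)=(-1)^gb_g\,(N-1)!\Res_{u=0}\frac{\prod_iB(d_iu)}{(B(u)-1)^N}\,du.
\end{equation}
For $\sum k_i=N-1$, the coefficient of $(-1)^g\prod d_i^{k_i}/k_i!$ in (\ref{eqn:gammazero}) is the right-hand side of (\ref{eqn:lamg}).

\subsection{Examples}
For $g=n=1$ all trees have one vertex, with $M=1,2,3,4$ or $6$. They give
$$
\chi_1(d)=-\frac1{24}+(-1)^d\frac{2d+11}{24}
+\sum_{3}\zeta^d\frac{(1-\zeta)^2}{18}
+\sum_{4}\zeta^d\frac{1-\zeta}{8}
+\sum_{6}\zeta^d\frac{1-\zeta^2}{18},
$$
where $\sum_r$ runs over primitive $r$-th roots of unity. For $d=0,\dots,4$ the values are $1,0,0,-1,1$. As expected, these are the differences between the dimensions of the spaces of modular forms of weights $d$ and $d+1$.

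For $g=2$, $n=0$, the one-vertex trees contribute as follows:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccc}
M&1&2&3&4&5&6&8&10&12\\ \hline
&-\frac7{11520}&-\frac{3391}{34560}&-\frac5{72}&\frac{35}{192}&\frac1{10}&\frac{55}{216}&\frac18&\frac1{10}&\frac1{12}
\end{array}
$$
The trees with one edge contribute $7/96$ for $k=1$ and $1/4$ for $k=3$. The total is $\chi(\Mbar_2,\lambda_{-1}(\bE))=1$.

\section{Cyclic Covers and the Proof of (\ref{eqn:main})}\label{sec:proof}

\subsection{A reformulation}
Let $\cI$ be the stack of pairs $(C,\gamma)$ of the following kind. The curve $C$ is stable, possibly disconnected, and has an unordered set of markings. The automorphism $\gamma$ preserves this set and is transitive on the connected components. Put $N=\deg\omega_{\log}$. The part of $\cI$ with given $N$ is a union of components of inertia stacks, so it is smooth and proper.

Let $\Omega$ be the pullback to $\cI$ of the cotangent bundle of the moduli stack of curves. Put
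$$
\Omega_{\log}=\pi_*(\omega\otimes\omega_{\log}),\qquad \cE=R\pi_*\omega,\qquad
\cK=\Omega_{\log}-\cE=R\pi_*\bigl(\omega\otimes(\omega_{\log}-\cO)\bigr).
$$
Thus $\Omega_{\log}$ is the logarithmic cotangent bundle, and $\cE=\bE-1$ when $C$ is connected. For an orbit $c$ of markings let $q_c=\ch_\gamma(\bigotimes_{i\in c}L_i)$.

\begin{lemma}\label{lm:inertia}
The left-hand side of (\ref{eqn:main}) equals
\begin{equation}\label{eqn:inertia}
\int_\cI\eps^N\,c_{\rm top}\bigl((\bE^\gamma)^\vee\bigr)\,\Theta(\cK)\,\Theta(\Omega-\Omega_{\log})\prod_ct_{|c|}(q_c).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cI_p\subset\cI$ be the locus of curves with $p$ connected components. Let $S\subset S_n$ be the stabilizer of $d$. Apply (\ref{eqn:RR}) on $[\Mbar_{g,n}/S]$ to $\lambda_{-1}(\bE)\otimes L^d$ tensored with the representations of $S$. Since characters span the class functions, the part of the inertia stack over the class of $\sigma$ contributes $\chi_g(d;\sigma)$ divided by the order of the centralizer of $\sigma$ in $S$. By (\ref{eqn:koszul}) and $\Theta(1)=1$, the integral over $\cI_1$ is therefore $F$.

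Choosing a connected component $C_1$, with the automorphism $\gamma^p$, exhibits $\cI_1$ as an \'etale cover of $\cI_p$ of degree $p$. On a component of $\cI_1$, let $D$ be the dimension minus the rank of the invariant part of $\bE$. The invariant part of $\Omega-\cE$ has rank $D+1$, and only the degree $D$ part of $\Theta(\Omega-\cE)\prod t(q_c)$ matters. On passing from $C_1$ to $C$, the degree $j$ part of $q_c$ is multiplied by $p^j$. By Lemma \ref{lm:ind}, the degree $D$ part of the product is multiplied by $p^{-1}$. Hence $\cI_p$ contributes $p^{-2}\Psi^pF$.
\end{proof}

\subsection{The nodes}\label{sec:nodes}
The conormal line $\mathcal N^\vee$ of the boundary branch defined by a node is the tensor product of the two cotangent lines at that node. For a $\gamma$-orbit of $k$ nodes, let $Q=\zeta e^w$ be $\ch_\gamma$ of the tensor product of its $k$ conormal lines. Call the orbit \emph{balanced} if $\zeta=1$.

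The deformations of $(C,\gamma)$ are the invariant deformations of $C$. So an unbalanced orbit persists under deformation, while a balanced orbit has one smoothing parameter. These parameters define a normal crossings divisor in $\cI$. Its normalization $\iota\colon\Delta\to\cI$ parametrizes the choice of a balanced orbit, and has conormal class $y=w/k$.

\begin{lemma}\label{lm:cut}
Integrating a class against $\Theta(\Omega-\Omega_{\log})$ over $\cI$ is the same as integrating it against $\prod_{Z}kP(Q)$ over the stack of triples $(C,\gamma,Z)$, where $Z$ is a set of orbits of nodes that contains all the unbalanced ones.
\end{lemma}

\begin{proof}
By the residue sequence, $\Omega_{\log}-\Omega$ is the direct image of the structure sheaf of the stack of curves with a chosen node. Restrict this class to $\cI$. An unbalanced orbit contributes $\bigoplus(\cO-\mathcal N^\vee)$, summed over its nodes. By Lemma \ref{lm:ind} it gives the factor $k/(1-Q)=kP(Q)$ of $\Theta(\Omega-\Omega_{\log})$.

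The boundary branch of each node in a balanced orbit meets $\cI$ transversally. So the balanced orbits contribute $\iota_*$ of the permutation bundle on the $k$ nodes. By Grothendieck-Riemann-Roch, each of its $k$ eigensheaves has Chern character $\iota_*\bigl((1-e^y)/(-y)\bigr)$. By Lemma \ref{lm:ind} the resulting factor is
$$
\exp\iota_*\Bigl(\frac{\phi}{-y}\Bigr),\qquad \phi=\log\frac{w}{e^w-1}.
$$
Let $\iota_l$ be the map to $\cI$ from the stack of choices of $l$ distinct ordered branches of the divisor. The self-intersection formula for a normal crossings divisor gives
$$
\exp\iota_*\Bigl(\frac{\phi}{-y}\Bigr)=\sum_{l\geq0}\frac1{l!}\,\iota_{l*}\prod_{a=1}^l\frac{e^{\phi_a}-1}{-y_a}.
$$
Finally $(e^\phi-1)/(-y)=kP(e^w)$.
\end{proof}

Normalize $C$ at the nodes in $Z$ and mark their branches. Call the result $\tilde C$. It is a disjoint union of pairs $(C_v,\gamma)\in\cI$ whose nodes are all balanced, and these will be the vertices of our graph. The normalization sequence gives
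\begin{equation}\label{eqn:split}
\cE_C=\cE_{\tilde C}+\bigoplus\omega|_{\rm node},\qquad
\cK_C=\cK_{\tilde C}+\bigoplus(\omega^2-\omega)|_{\rm node},
\end{equation}
with sums over the nodes in $Z$. The residue trivializes $\omega|_{\rm node}$, and an exchange of the two branches acts on it by $-1$. An orbit of $k$ nodes in $Z$ is of one of two types.

(a) \emph{Its branches form two orbits $f,f'$ of size $k$.} We record it as an edge. It adds nothing to $\cK$ in (\ref{eqn:split}). To recover $C$ we must choose one of the $k$ equivariant bijections between $f$ and $f'$. The total factor is $k^2P(q_fq_{f'})$.

(b) \emph{Its branches form one orbit $f$ of size $2k$.} We record it as a folded leg. The gluing is unique, since each branch is joined to its image under $\gamma^k$. By (\ref{eqn:split}) and Lemma \ref{lm:ind}, it multiplies $\Theta(\cK)$ by $(1/k)/(1/2)$. The total factor is $2P(q_f)$.

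Here $q_f$ is defined for an orbit of branches as for an orbit of markings. Conversely, any such gluing along a connected graph produces a triple $(C,\gamma,Z)$. There is no condition on the eigenvalues, because the orbits in $Z$ may be balanced or not.

The bundle $\bE^\gamma$ is the Hodge bundle of $C/\gamma$. It is an extension of a trivial bundle, whose rank is the first Betti number of the graph, by $\bigoplus\bE_v^\gamma$. So its top Chern class vanishes unless the graph is a tree, and it then factors over the vertices.

\subsection{The vertices}\label{sec:vertices}
A pair $(C_v,\gamma)$ deforms to a smooth one. Let $M$ be the order of $\gamma$ on $C_v$. Since $\gamma$ is transitive on components, $\bZ/M$ acts generically freely on the smooth curve. The quotient $\bar C$ is connected, of some genus $h$. It has $s$ special points: the orbits of marked points of $C_v$, and the orbits of unmarked ramification points. We record the latter as branch legs.

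Consider a special orbit $f$ of size $k_f$, and put $r_f=M/k_f$. Its monodromy is the element $\gamma^{m_f}$ of the stabilizer that acts on the cotangent line by $e^{2\pi i/r_f}$. Then $\gamma^{k_f}$ acts by $\zeta_f$. The monodromies satisfy $\sum m_f=0$, and Riemann-Hurwitz gives $\deg\omega_{\log}=N_v$. So the graphs that occur are exactly the cyclic graphs.

Number the special orbits. The stack of admissible $\bZ/M$-covers with these monodromies \cite{ACV}, connected or not, has degree $M^{2h-1}$ over $\Mbar_{h,s}$. Stabilization maps it with degree one onto the corresponding stack of pairs $(C_v,\gamma)$ with numbered special orbits.

Stabilization contracts only rational bridges without markings. Indeed, an unstable component has a nontrivial cyclic stabilizer with two fixed points, and its quotient has at least three special points. So it contains a free orbit of at least two nodes or markings. Being unstable, it has exactly two and no others, and they are nodes because $N_v>0$. Contracting such bridges changes neither $\cK$, nor $\bE$, nor the cotangent lines at the markings. We may therefore compute on admissible covers.

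There $\bE^\gamma$ is pulled back from $\Mbar_{h,s}$. The cotangent class at a point of $f$ is $\psi_f/r_f$, so
$$
q_f=\zeta_fe^{k_f\psi_f/r_f}=\zeta_fe^{M\psi_f/r_f^2}.
$$

\begin{lemma}\label{lm:cancel}
Let $R$ be the set of unmarked ramification points. For each $M$-th root of unity, the corresponding eigenbundle of $\cK+\bigoplus_{x\in R}L_x$ has Chern character $\sum_{j\geq0}\kappa_j/j!$, where the $\kappa_j$ come from $\Mbar_{h,s}$. Consequently, with $\nu=2h-2+s$,
$$
\Theta(\cK)=M^{-\nu}\,\kappa\Bigl[\frac{Mx}{e^{Mx}-1}\Bigr]\prod_{\rm branch}(1-q_f).
$$
\end{lemma}

\begin{proof}
Let $\varpi\colon C_v\to\bar C$ be the cover. Let $\bar\omega$ be the dualizing sheaf of $\bar C$ twisted by all $s$ special points, and put $K=c_1(\bar\omega)$. We have $\varpi^*\bar\omega=\omega_{\log}(R)$, and this bundle is equivariantly trivial along $R$. Hence
$$
\cK+\bigoplus_{x\in R}L_x=R\pi_*\bigl(\varpi_*\omega\otimes(\bar\omega-\cO)\bigr).
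$$
Away from the nodes and the special points, each eigensheaf of $\varpi_*\omega$ is $\bar\omega$ tensored with a torsion line bundle, and the relative Todd class is $K/(e^K-1)$. The corrections to these two statements in Grothendieck-Riemann-Roch are supported on the nodes and the special points. The class $K$ vanishes there, so the factor $e^K-1$ kills them. Each eigenbundle thus has Chern character
$$
\pi_*\Bigl(e^K(e^K-1)\frac{K}{e^K-1}\Bigr)=\sum_{j\geq0}\frac{\kappa_j}{j!}.
$$
The formula for $\Theta(\cK)$ follows from Lemma \ref{lm:ind} and $\kappa_0=\nu$.
\end{proof}

\subsection{Proof of (\ref{eqn:main})}
By Lemmas \ref{lm:inertia} and \ref{lm:cut} and the discussion above, the left-hand side is a sum over cyclic trees. The factor $1/|\Aut\Gamma|$ compensates for the numbering of vertices and flags. The legs and edges contribute (\ref{eqn:phi}) with $x_f=M\psi_f$.

At a vertex we integrate against $(-1)^h\lambda_h$, so only terms of degree $\nu-1$ in the $\psi$- and $\kappa$-classes contribute. Replacing $M\psi_f$ by $\psi_f$ and $M^j\kappa_j$ by $\kappa_j$ therefore extracts $M^{\nu-1}$. The total power of $M$ is
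$$
M^{2h-1}\cdot M^{-\nu}\cdot M^{\nu-1}=M^{2h-2}.
$$
What remains is the integral of Lemma \ref{lm:res}. This gives (\ref{eqn:vertex}) and proves Theorem \ref{thm:main}. \qed

\section{The Limit of Large Genus}\label{sec:large}

\begin{theorem}
Formula (\ref{eqn:asym}) holds for every fixed $n\geq0$ and $d\in\bZ^n$.
\end{theorem}

\subsection{The main term}
By (\ref{eqn:gammazero}) and Lemma \ref{lm:bessel}, $W(\Gamma_0)$ has the form of the right-hand side of (\ref{eqn:asym}). Euler's evaluation of the zeta function at even integers gives $1\leq(2\pi)^{2h}b_h\leq2$. So we need to show that the other terms have total size
\begin{equation}\label{eqn:error}
O\bigl((2\pi A)^{-N}(N-2)!\bigr).
\end{equation}
Below, $c$ denotes constants that depend only on $n$ and $d$.

\subsection{A bound for one vertex}
The substitution (\ref{eqn:vertex}) first replaces each $x_f^j$ by $u_v^j/j!$ and then takes a residue in $u_v$. Each $x_f$ occurs in only one factor of (\ref{eqn:phi}), so the replacement can be made factor by factor. We bound the factors for $|u_v|\leq\rho$, with $\rho$ as in Lemma \ref{lm:bessel}.

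Marked and branch legs are bounded by $c$. For an edge whose halves have orders $r$ and $r'$, the product $\zeta_f\zeta_{f'}$ is an $rr'$-th root of unity. Hence $P(q_fq_{f'})$ is holomorphic and bounded by $crr'$ for $|x_f|\leq1/r'$, $|x_{f'}|\leq1/r$. By Cauchy's estimates, it is bounded by $crr'e^{\rho(r+r')}$ after the replacement. Folded legs are treated in the same way. In all cases a factor $c^{M_v}$ for each flag at $v$ suffices. It also absorbs the number of choices of $m_f$ and of the kind of a leg.

Fix $N_v$ and the number $e_v$ of half-edges and marked legs at $v$. We sum over $M$, $h$ and the number $l$ of other legs, ignoring the matching condition on edges. Here $s=e_v+l$ and $\nu=2h-2+s$. By Lemma \ref{lm:bessel}, the vertex contributes at most
$$
\sum_{M,h,l}c^{Ms+1}M^{2h}(2\pi)^{-2h}A^{-\nu}\frac{(\nu-1)!}{l!}.
$$
If $M=1$, then $l=0$, $\nu=N_v$ and $2h=N_v+2-e_v$. This term is at most
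\begin{equation}\label{eqn:vbound}
c^{e_v+1}(2\pi A)^{-N_v}(N_v-1)!.
\end{equation}
If $M\geq2$, then $N_v\geq M(2h-2+e_v)$ gives $2h+e_v\leq N_v/2+2$. Also $(\nu-1)!/l!\leq2^{\nu+2}(2h+e_v)!$. By (\ref{eqn:finite}), the other factors and the number of terms are at most $c^{N_v}$. So these terms add up to at most
\begin{equation}\label{eqn:tbound}
c^{N_v}\lfloor N_v/2+2\rfloor!=O\bigl((2\pi A)^{-N_v}(N_v-1)!/N_v\bigr).
\end{equation}
In particular (\ref{eqn:vbound}) bounds the whole sum, after enlarging $c$.

\subsection{Proof of (\ref{eqn:asym})}
The one-vertex trees other than $\Gamma_0$ satisfy (\ref{eqn:error}) by (\ref{eqn:tbound}). Now take $V\geq2$ vertices. The number of underlying trees, weighted by automorphisms, is $V^{V-2}/V!\leq e^V$. There are $V^n$ ways to place the marked legs, and $\sum(e_v+1)\leq3V+n$. Iterating the inequality $\sum_{i+j=m}i!\,j!\leq3\,m!$ gives
$$
\sum_{N_1+\cdots+N_V=N}\ \prod_v(N_v-1)!\leq3^{V-1}(N-V)!\leq3^{V-1}\frac{(N-2)!}{(V-2)!}.
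$$
By (\ref{eqn:vbound}), all these trees together contribute at most
$$
(2\pi A)^{-N}(N-2)!\sum_{V\geq2}\frac{c^V}{(V-2)!},
$$
which is of the form (\ref{eqn:error}). When $n=0$, M\"obius inversion adds tree sums of degrees $N/p$ with $p\geq2$. Each is $O((N/p)!)$ by the same bounds, so they also satisfy (\ref{eqn:error}). \qed

\section{Other Hodge Integrals in K-Theory}\label{sec:other}

\subsection{Removing the factor $\lambda_{-1}(\bE)$}
Define $\tilde F$ in the same way as $F$, with $L^d$ in place of $\lambda_{-1}(\bE)\otimes L^d$. Put
$$
\tilde P(\zeta e^w)=\frac{e^{w/24}}{1-\zeta e^w}+\frac{\delta_{\zeta,1}}w.
$$
Let $(\!(x)\!)=\{x\}-1/2$ for $x\notin\bZ$ and $(\!(x)\!)=0$ for $x\in\bZ$. Let $\mathfrak s(a,r)=\sum_{j\bmod r}(\!(j/r)\!)(\!(aj/r)\!)$ be the Dedekind sum. For any cyclic graph, define $\tilde W(\Gamma)$ from the product
$$
\prod_{\rm marked}e^{w_f/24}t_{k_f}(q_f)\prod_{\rm branch}e^{w_f/24}(1-q_f)\prod_{\rm folded}\tilde P(q_f)\prod_{\rm edges}k_f\tilde P(q_fq_{f'})
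$$
by making at each vertex the substitution
$$
\prod_fx_f^{j_f}\longmapsto M^{2h-1}\prod_f\frac{e^{\pi i\,\mathfrak s(a_f,r_f)}}{\sqrt{r_f}}
\int_{\Mbar_{h,s}}\kappa\Bigl[\frac{xe^{-x/24}}{e^x-1}\Bigr]\prod_f\psi_f^{j_f}.
$$
By (\ref{eqn:kappa}), this integral is a finite combination of integrals of $\psi$-classes alone.

\begin{theorem}\label{thm:all}
We have
$$
\sum_{p\geq1}\frac{\Psi^p\tilde F}{p}=\sum_{\text{\rm cyclic graphs }\Gamma}\eps^{N(\Gamma)}\frac{\tilde W(\Gamma)}{|\Aut\Gamma|}.
$$
\end{theorem}

\begin{proof}
The invariant part of $\Omega$ has rank equal to the dimension of $\cI$. So the proof of Lemma \ref{lm:inertia} shows that the left-hand side is (\ref{eqn:inertia}) with $\Theta(\cE)$ in place of the top Chern class. Let $\Theta_0(\cE)$ be the degree zero part of $\Theta(\cE)$.

Mumford's relation for covers \cite{Mum,BGP} states that the eigenbundles of $\bE$ satisfy $c(\bE_\zeta\oplus\bE_{\bar\zeta}^\vee)=1$. It holds on all of $\cI$, because normalizing the unbalanced nodes changes $\bE$ by a flat bundle. Put
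$$
\theta_1(x)=\frac{xe^{x/2}}{e^x-1},\qquad\theta_\zeta(x)=\frac{(1-\zeta)e^{x/2}}{1-\zeta e^x}\quad(\zeta\neq1),
$$
and use the same symbols for the associated multiplicative classes. Since $\theta_{\bar\zeta}(-x)=\theta_\zeta(x)$, the square of $\prod\theta_\zeta(\bE_\zeta)$ is $\prod\theta_\zeta(\bE_\zeta\oplus\bE_{\bar\zeta}^\vee)=1$. Hence
$$
\Theta(\cE)=\Theta_0(\cE)\,e^{-\lambda_1/2}.
$$

Next, Mumford's identity $12\lambda_1=\kappa_1-\sum\psi_i+\delta$ can be written as
$$
-\frac{\lambda_1}2=\frac1{24}\Bigl(-c_1(\cK)+\sum_i\psi_i+c_1(\Omega-\Omega_{\log})\Bigr),
$$
since $c_1(\cK)=\kappa_1$ by Lemma \ref{lm:cancel} with $M=1$. In Lemma \ref{lm:cut}, the last term multiplies each unbalanced factor by $e^{w/24}$ and adds $w/24$ to $\phi$. So it turns $P$ into $\tilde P$. The middle term gives $e^{w_f/24}$ on marked legs. By Lemma \ref{lm:cancel}, the first term gives $e^{w_f/24}$ on branch legs and $e^{-x/24}$ in the $\kappa$-class.

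It remains to compute $\Theta_0(\cE)$. By (\ref{eqn:split}), an edge contributes $1/k_f$ and a folded leg contributes $1/2$. At a vertex, the Chevalley-Weil formula says that the eigenvalue $e^{2\pi ij/M}$ has multiplicity $h-1+\sum_f\{-jm_f/M\}$ in $\cE$. For $0<x<1$ we have $\log(1-e^{2\pi ix})=\log(2\sin\pi x)+\pi i(\!(x)\!)$. Pairing $j$ with $M-j$, we get
$$
\sum_{j=1}^{M-1}\Bigl\{-\frac{jm_f}M\Bigr\}\log(1-e^{2\pi ij/M})=\frac12\log r_f-\pi i\,\mathfrak s(a_f,r_f).
$$
So the vertex contributes $M^{1-h}\prod_fr_f^{-1/2}e^{\pi i\,\mathfrak s(a_f,r_f)}$.

The rest is as in Section \ref{sec:proof}, with two changes. All graphs now contribute, and the relevant degree at a vertex is $3h-3+s$. The total power of $M$ is $M^{2h-1}M^{-\nu}M^{3h-3+s}M^{1-h}=M^{2h-1}$.
\end{proof}

\subsection{Inserting Hodge classes}
The traces of permutations determine all Hodge insertions, through the following equivariant form of Lee's string equation \cite{Lee1,Lee2}. From here on, $\Psi^k$ is the Adams operation and $z_1,\dots,z_n$ are formal variables.Let $\Pi\colon\Mbar_{g,n+m}\to\Mbar_{g,n}$ be the forgetful map, and let $V$ be a K-class on $\Mbar_{g,n}$. Let $\sigma$ permute the last $m$ points with cycle type $\mu$. Put
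$$
T_\mu(V)=\sum_{d_1,\dots,d_n\geq0}z^d\,\tr\Bigl(\sigma\,\Big|\,\sum_i(-1)^iH^i\bigl(\Mbar_{g,n+m},\Pi^*V\otimes L_1^{d_1}\otimes\cdots\otimes L_n^{d_n}\bigr)\Bigr),
$$
and $U_k=1+\sum_iz_i^k/(1-z_i^k)$.

\begin{lemma}\label{lm:string}
We have
$$
T_\mu(V)=\chi\Bigl(\Mbar_{g,n},\frac{V\prod_j(U_{\mu_j}-\Psi^{\mu_j}\bE^\vee)}{\prod_i(1-z_iL_i)}\Bigr).
$$
\end{lemma}

\begin{proof}
The map $\Pi$ factors through a birational map $\varphi$ to the fiber power $\cC^m$ of the universal curve. Let $D_{ij}\subset\cC^m$ be the divisor where the $j$-th point meets the $i$-th marking. Let $\cJ_i$ be the fractional ideal $\sum_j\cO(D_{ij})$, with $\cJ_i=\cO$ if $m=0$.

For a nonempty set $S$ of the last $m$ points, let $\Delta_{i,S}\subset\Mbar_{g,n+m}$ be the divisor of rational tails carrying exactly $\{i\}\cup S$. Then
$$
L_i=\Pi^*L_i\Bigl(\sum_S\Delta_{i,S}\Bigr),\qquad\varphi^*D_{ij}=\sum_{S\ni j}\Delta_{i,S}.
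$$
The sets $S$ for which $\Delta_{i,S}$ contains a given point form a chain. So $\cJ_i$ generates $\cO(\sum_S\Delta_{i,S})$, and $\varphi$ factors through the normalized blow-up of the $\cJ_i$.

Both $\cC^m$ and this blow-up are \'etale locally toric, so they have rational singularities. By the toric vanishing theorem for relatively generated line bundles, $\cO(\sum d_i\Delta_{i,S})$ has no higher direct images under $\varphi$. Its direct image is given by its Newton polyhedron. It is the sum of the sheaves $\cO(\sum e_{ij}D_{ij})$ with $e_{ij}\geq0$ and $\sum_je_{ij}\leq d_i$.

Filter this sheaf by the total order of poles. The graded pieces are sums of external products over $j$. The $j$-th factor is either $\cO_\cC$, or $L_i^{-e}$ on the $i$-th section with $e=e_{ij}\geq1$. Multiply by $z^dL^d$, sum over $d$, and push forward to $\Mbar_{g,n}$. Since $R\pi_*\cO_\cC=1-\bE^\vee$, the K\"unneth formula gives, $S_m$-equivariantly,
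$$
\prod_i(1-z_iL_i)^{-1}\otimes\Bigl(1-\bE^\vee+\sum_i\sum_{e\geq1}z_i^e\Bigr)^{\otimes m}.
$$
The trace of a $k$-cycle on a $k$-th tensor power is $\Psi^k$, and the lemma follows.
\end{proof}

Inclusion-exclusion now gives the following.

\begin{corollary}
For every partition $\mu$,
$$
\chi\Bigl(\Mbar_{g,n},\frac{V\prod_j\Psi^{\mu_j}\bE^\vee}{\prod_i(1-z_iL_i)}\Bigr)
=\sum_{J\subset\{1,\dots,l(\mu)\}}(-1)^{|J|}\,T_{(\mu_j)_{j\in J}}(V)\prod_{j\notin J}U_{\mu_j}.
$$
The right-hand side is evaluated by Theorem \ref{thm:main} for $V=\lambda_{-1}(\bE)$, and by Theorem \ref{thm:all} for $V=\cO$.
\end{corollary}

The K-theoretic Chern classes of $\bE$ are polynomials in the $\Psi^k\bE^\vee$ with rational coefficients. So the corollary covers every product of them. The top Chern class is $\lambda_{-1}(\bE^\vee)=(-1)^g\lambda_{-1}(\bE)\otimes\Lambda^g\bE^\vee$. Hence any product containing it, such as the lift of $\lambda_g\lambda_{g-1}\lambda_{g-2}$, needs only the tree formula (\ref{eqn:main}).

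\appendix

\section{Bessel Functions}\label{app:bessel}

We use the standard facts that $B(-y^2/4)=J_0(y)$, that $uB''+B'=B$, and that the zeros of $B'$ are real and negative. The largest of these zeros is $u_*=-\beta^2/4$. Thus
$$
B(u_*)-1=-A,\qquad B''(u_*)=\frac{B(u_*)}{u_*}=\frac{4(A-1)}{\beta^2}.
$$

\begin{lemma}\label{lm:bessel}
For an entire function $\phi$ and $\nu\geq1$, put
$$
R_\nu(\phi)=\Res_{u=0}\frac{\phi(u)\,du}{(B(u)-1)^\nu}.
$$
There are absolute constants $c,\rho$ such that $|R_\nu(\phi)|\leq cA^{-\nu}\max_{|u|\leq\rho}|\phi|$. For fixed $\phi$,
$$
R_\nu(\phi)=\frac{(-1)^{\nu-1}\beta}{A^{\nu-1/2}\sqrt{8\pi(A-1)\nu}}\bigl(\phi(u_*)+O(\nu^{-1})\bigr).
$$
\end{lemma}

\begin{proof}
Let $u(z)$ be the local inverse of $z=B(u)-1$ with $u(0)=0$. Then $R_\nu(\phi)$ is the coefficient of $z^{\nu-1}$ in $\phi(u(z))u'(z)$.

The critical values of $B$ are real. Since $B$ has order $1/2$, the Denjoy-Carleman-Ahlfors theorem allows at most one finite asymptotic value. This value is $0$, approached along the negative axis. So $B$ is an unramified covering over the open upper and lower half-planes. Moreover $B'>0$ on $(u_*,\infty)$, and $B-1$ maps this interval onto $(-A,\infty)$. Hence $u(z)$ extends holomorphically to $\mathbb{C}\setminus(-\infty,-A]$.

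Near $-A$ it is a convergent series in $(z+A)^{1/2}$, with
$$
u'(z)\sim\bigl(2B''(u_*)(z+A)\bigr)^{-1/2}.
$$
So $u$ is bounded on $|z|\leq A$, and $u'$ is integrable on $|z|=A$. Cauchy's formula on this circle gives the first claim. The second is the usual transfer of a unique dominant square-root singularity to Taylor coefficients \cite[Chapter VI]{FS}.
\end{proof}

\end{document}
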